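\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\rn}{{\mathbb R}^d}
\newcommand{\no}{{\mathbb N}_0}
\newcommand{\E}{{\mathbb E}}
\newcommand{\at}{A^{s,\tau}_{p,q}}
\newcommand{\bt}{B^{s,\tau}_{p,q}}
\newcommand{\ft}{F^{s,\tau}_{p,q}}
\newcommand{\MB}{{\mathcal N}^s_{u,p,q}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\ms}{{\mathsf m}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ve}{\varepsilon}
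\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Isomorphic classification of Besov-type, Triebel-Lizorkin-type and Besov-Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which of the spaces $\bt(\rn)$, $\ft(\rn)$ and $\MB(\rn)$ with $0<\tau<1/p$, $p<u<\infty$ and $p,q\ge1$ ($p>1$ in the $F$-case) are linearly isomorphic. None of them is isomorphic to a classical Besov or Triebel-Lizorkin space. For the Besov-Morrey scale we settle the quasi-Banach range as well: $p$ and $q$ are always isomorphic invariants, and the Morrey index $u$ is one if, and only if, $p<1$.
\end{abstract}

\section{Introduction}

Smoothness spaces of Morrey type arise when the $L_p$-norm in the definition of a Besov or Triebel-Lizorkin space gives way to a weighted supremum of local norms. Three scales are in common use. The Besov-Morrey spaces $\MB$ go back to the work of Kozono and Yamazaki \cite{KY} on the Navier-Stokes equations. The theory of the Besov-type spaces $\bt$ and the Triebel-Lizorkin-type spaces $\ft$ is developed in the monograph of Yuan, Sickel and Yang \cite{YSY}. The last scale contains the Triebel-Lizorkin-Morrey spaces of Tang and Xu \cite{TX}.

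Much of the work on these spaces asks how the three scales are related and what the additional parameter does. Embeddings on $\rn$ were studied in \cite{YHSY}. Gon\c{c}alves, Haroske and Skrzypczak \cite{GHS} treated limiting embeddings on domains, found that $\tau>0$ changes the role of the fine index $q$, and constructed a universal extension operator. Haroske and Triebel \cite{HT} organised the scales by a slope parameter and discussed their coincidences and diversities. These results compare the spaces as sets of distributions. Here we allow arbitrary linear isomorphisms. Are the spaces new in this stronger sense, and which parameters can be recovered from their linear topological structure?

For the classical Besov spaces this question was answered by Triebel \cite{T73}, Cembranos and Mendoza \cite{CM} and Albiac and Ansorena \cite{AA}; see \cite{AB} for mixed-norm Lebesgue spaces. The invariants used there are of little help now. Every space in the Morrey range contains $\ell_\infty$, and so every separable Banach space. Moreover, its norm is a supremum over nested cubes and does not split into an iterated sum.

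Our main results are Theorems~\ref{main}, \ref{main-N} and \ref{new}. The first concerns $0<\tau<1/p$, $p<u<\infty$ and $p,q\ge1$, with $p>1$ in the $F$-case. It says that the isomorphic type does not depend on $s$, $\tau$, $u$ and $d$, and that the \emph{only} further coincidences are
\[
F^{s,\tau}_{p,2}\simeq F^{s,\tau}_{p,p}=B^{s,\tau}_{p,p}\simeq B^{s,\tau}_{p,\infty}\simeq{\mathcal N}^s_{u,p,\infty},
\qquad
B^{s_1,\tau_1}_{p_1,q}\simeq B^{s_2,\tau_2}_{p_2,q}\quad\text{if } q<\min\{p_1,p_2\}.
\]
The second theorem covers the Besov-Morrey spaces for all $0<p<u<\infty$ and $0<q\le\infty$. There a new phenomenon appears: as soon as $p<1$, the space determines $u$. The third theorem shows that the spaces of the first one are not isomorphic even to complemented subspaces of classical spaces, including $\mathrm{bmo}$.

The isomorphisms are the easier half. They come from wavelets and Pe\l czy\'nski's decomposition method, and the extension operator of \cite{GHS} carries them to Lipschitz domains. The weight of the paper lies in showing that there are no others. We reduce complemented subspaces to disjoint positive systems, an idea taken from \cite{BCLT,CK}, and then prove obstructions adapted to nested cubes (Lemma~\ref{prune} and Proposition~\ref{trees}). For $p<1$ we combine a search for large matrix entries, in the spirit of Kalton \cite{Ka}, with Nikishin's exhaustion argument \cite{Ni} and random rounding. The cases we leave open are listed in Remark~\ref{open}.

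Section~\ref{prelim} contains the definitions and the known results we need. In Section~\ref{models} we introduce model spaces on finite trees and construct the isomorphisms. Sections~\ref{invariants} and \ref{small} provide the invariants for $p\ge1$ and for $p<1$, respectively. The classification follows in Section~\ref{class}.

\section{Preliminaries}\label{prelim}

We put $[n]=\{1,\dots,n\}$. The symbols $\ls$ and $\sim$ denote inequalities up to unimportant constants, $\chi_G$ is the characteristic function of $G$, and $\E$ is expectation. A dyadic cube $P$ has side length $2^{-j_P}$.

For quasi-Banach spaces, $X\simeq Y$ means that $X$ and $Y$ are linearly isomorphic. We write $X\lhd_C Y$ if there are operators $J:X\to Y$ and $R:Y\to X$ with $RJ=\mathrm{id}$ and $\|J\|\,\|R\|\le C$, and $X\lhd Y$ if this holds for some $C$.

A \emph{lattice} is a space of functions on a countable set whose (quasi-)norm is monotone in $|f|$ and has the Fatou property. A \emph{band} consists of the functions supported in a given subset. For convexity, upper and lower estimates and the K\"othe dual $X'$ we refer to \cite{LT}.

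\subsection{Smoothness spaces of Morrey type}

Let $0<p<\infty$, $0<q\le\infty$, $s\in\mathbb R$ and $\tau\ge0$. Put $Y^B=\ell_q(L_p)$ and $Y^F=L_p(\ell_q)$. The letter $A$ stands for $B$ or $F$. If $(\widehat{\varphi_j})_{j\ge0}$ is a smooth dyadic resolution of unity, then $\at(\rn)$ and $\MB(\rn)$, $p<u<\infty$, consist of the tempered distributions for which
\begin{align*}
\|f\mid\at(\rn)\|&=\sup_P|P|^{-\tau}\big\|\big(2^{js}\chi_P\,(\varphi_j*f)\big)_{j\ge\max\{j_P,0\}}\mid Y^A\big\|,\\
\|f\mid\MB(\rn)\|&=\Big\|\Big(2^{js}\sup_P|P|^{\frac1u-\frac1p}\|\varphi_j*f\mid L_p(P)\|\Big)_{j\ge0}\,\Big|\,\ell_q\Big\|,
\end{align*}
respectively, is finite. Here $P$ runs through the dyadic cubes. One has $A^{s,0}_{p,q}=A^s_{p,q}$, and $B^{s,1/q}_{q,q}=F^s_{\infty,q}$ for $q<\infty$, see \cite{YSY,HT}.

Throughout, $\Omega\subset\rn$ is a bounded Lipschitz domain and $\at(\Omega)$ is defined by restriction. By \cite[Section~3]{GHS} there is a bounded linear extension operator from $\at(\Omega)$ to $\at(\rn)$. Hence
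\begin{equation}\label{ext}
\at(\Omega)\lhd\at(\rn).
\end{equation}

\subsection{Wavelet decomposition}

Let $a^\tau_{p,q}$ be the lattice of sequences $f=(f_j)_{j\ge0}$, with $f_j$ constant on the dyadic cubes of side $2^{-j}$, such that
\begin{equation}\label{seq}
\|f\mid a^\tau_{p,q}\|=\sup_P|P|^{-\tau}\|(\chi_Pf_j)_{j\ge\max\{j_P,0\}}\mid Y^A\|<\infty .
\end{equation}
Let $a_0$ be its band $j=0$. For the next result see \cite{LYYSU,Ro,Sa,T14} and \cite[Section~3]{HT}.

\begin{proposition}\label{wav}
For sufficiently smooth compactly supported orthonormal wavelets, the coefficient map, with level $j$ multiplied by $2^{j(s+d/2)}$, is an isomorphism of $\at(\rn)$ onto $a_0\oplus(a^\tau_{p,q})^{2^d-1}$. After rescaling each level it also gives $\MB(\rn)\simeq\ell_q(a_0)$, where $\tau=\frac1p-\frac1u$.
\end{proposition}

For $0<\theta<1$ let $\ms_{p,\theta}$ be the lattice on $\no$ with
\[
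\|f\mid\ms_{p,\theta}\|^p=\sup_P|P|^{-\theta}\sum_{k\in P}|f(k)|^p,
\]
where $P$ runs through the dyadic intervals of integers. The dyadic cubes of side at least $1$ in an orthant form the same tree as the dyadic intervals of lengths $2^{dh}$, $h\ge0$, in $\no$. Thus $a_0\simeq(\ms_{p,p\tau})^{2^d}$ for $0<\tau<1/p$, and
\begin{equation}\label{N}
\MB(\rn)\simeq\ell_q(\ms_{p,\theta}),\qquad\theta=1-\frac pu .
\end{equation}

\subsection{Decomposition arguments}

Pe\l czy\'nski's method \cite[Section~2.2]{AK} applies without change to quasi-Banach spaces:
\begin{equation}\label{pel}
X\lhd Y\lhd X\quad\text{and}\quad Y\simeq\ell_\infty(Y)\qquad\text{imply}\qquad X\simeq Y.
\end{equation}
If $X_k$ are the bands of a lattice $X$ over finite sets increasing to the whole index set, then
\begin{equation}\label{sections}
X\lhd\Big(\sum_kX_k\Big)_{\ell_\infty}.
\end{equation}
Indeed, let $J$ form the restrictions, and let $R$ take coordinatewise limits along a free ultrafilter. We also need a standard gliding hump argument.

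\begin{lemma}\label{hump}
Let $0<q<r\le\infty$, $W\simeq\ell_r(W)$ and $Z\simeq Z\oplus Z$. If $W\lhd\ell_q(Z)$, then $W\lhd Z$.
\end{lemma}

\begin{proof}
Let $J:\ell_r(W)\to\ell_q(Z)$ have the left inverse $R$. Let $J_k$, $R_k$ be their parts belonging to the $k$-th copy of $W$, and let $Q_n$ be the projection of $\ell_q(Z)$ onto the coordinates beyond $n$. Suppose that $\|Q_nJ_k\|>\ve>0$ for all $k,n$. Then there are unit vectors $w_k$ and disjoint intervals $I_k$ with $\|\chi_{I_k}J_kw_k\|>\ve$. Random signs give
\[
m\ve^q\ls\sum_{l\le m}\E\Big\|\chi_{I_l}\sum_{k\le m}\pm J_kw_k\Big\|^q\le\|J\|^qm^{q/r},
\]
which fails for large $m$. So $R_k(\mathrm{id}-Q_n)J_k$ is invertible for some $k,n$, and $W\lhd Z^n\simeq Z$.
\end{proof}

\section{Tree models and isomorphisms}\label{models}

Let $b\ge2$ and $L,n\ge1$ be integers, and let $c>1$. The elements $\omega$ of $[b]^L$ are called leaves. A \emph{node} $P$ of height $h=h(P)\in\{0,\dots,L\}$ is the set of leaves with prescribed digits $\omega_{h+1},\dots,\omega_L$. We denote by $A_{p,q}(b,c;L,n)$ the lattice of functions $f(j,\omega)$ on $[n]\times[b]^L$ with
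\[
\|f\|=\max_Pc^{-h(P)/p}\,\|\chi_Pf\mid Y^A\|.
\]
Here $\ell_q$ refers to the \emph{label} $j$, and $L_p$ to the counting measure on the leaves. For $n=1$ we write $T_p(b,c;L)$.

Let $\bA_{p,q}$, that is, $\bB_{p,q}$ or $\bF_{p,q}$, be the $\ell_\infty$-sum of all spaces $A_{p,q}(4,2;L,n)$, and let $\bM_p$ be that of all $T_p(4,2;L)$. Every summand is repeated infinitely often, so each of these spaces $X$ satisfies $X\simeq\ell_\infty(X)$. Clearly $\bM_p\lhd\bA_{p,q}$. Unless stated otherwise, $1\le p<\infty$ and $1\le q\le\infty$ in this section and the next.

\begin{lemma}\label{change}
Let $1<\tilde c<\tilde b$. There are $k$ and $C$ such that $A_{p,q}(b,c;L,n)\lhd_CA_{p,q}(\tilde b,\tilde c;kL,n)$ for all $L,n$.
\end{lemma}

\begin{proof}
Fix $k$ with $\rho=\tilde c^k/c\ge1$ and $2b\rho\le\tilde b^k$. Using only heights divisible by $k$, we may replace the target by $A_{p,q}(\tilde b^k,\tilde c^k;L,n)$. Choose $N_h\in\{\lfloor\rho\rfloor,\lceil\rho\rceil\}$ successively so that $\frac12\le N_1\cdots N_h\,\rho^{-h}\le2$. Pass to the band in which the $h$-th digit lies in a subset identified with $[b]\times[N_h]$. Its leaves are pairs $(\omega,\gamma)$. Its nodes of height $h$ are products $P\times\Gamma$ with $c^h|\Gamma|\sim\tilde c^{kh}$.

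Put $Jf(j,\omega,\gamma)=f(j,\omega)$, and let $R$ be the average over $\gamma$. We have
\[
\|\chi_{P\times\Gamma}Jf\mid Y^A\|=|\Gamma|^{1/p}\|\chi_Pf\mid Y^A\|,\qquad
\Big\|\frac{\chi_P}{|\Gamma|}\sum_{\gamma\in\Gamma}g(\cdot,\cdot,\gamma)\,\Big|\,Y^A\Big\|\le\frac{\|\chi_{P\times\Gamma}g\mid Y^A\|}{|\Gamma|^{1/p}}
\]
by the inequalities of Minkowski and H\"older. The first formula bounds $J$. The second, averaged over the sets $\Gamma$ of height $h$, bounds $R$.
\end{proof}

\begin{proposition}\label{types}
{\upshape(i)} For $0<p<\infty$ and $0<\theta<1$ we have $\ms_{p,\theta}\simeq\ell_\infty(\ms_{p,\theta})$. If $p\ge1$, then $\ms_{p,\theta}\simeq\bM_p$.

{\upshape(ii)} Let $0<\tau<1/p$, with $p>1$ if $A=F$. Then $\at(\rn)\simeq\at(\Omega)\simeq\bA_{p,q}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $Z$ be the $\ell_\infty$-sum of the spaces $T_p(2,2^\theta;L)$, each repeated infinitely often. By \eqref{sections}, $\ms_{p,\theta}\lhd Z$. Conversely, place the summands of $Z$ at the beginnings of disjoint dyadic intervals $I_k$ of sufficiently large, distinct lengths. A dyadic interval $P$ either lies in one $I_k$ or contains all those it meets, and $\sum_{I_k\subset P}|I_k|^\theta\ls|P|^\theta$. So $Z$ is isomorphic to a band of $\ms_{p,\theta}$. Now \eqref{pel} and Lemma~\ref{change} give (i).

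\emph{Step 2.} Let $b=2^d$ and $c=2^{dp\tau}$, so that $1<c<b$. For a dyadic cube $Q$ consider the $n$-tuples of functions on $Q$ which are constant on its subcubes of generation $L$, with the norm
\[
\|f\|_*=\sup_P|P|^{-\tau}\|\chi_Pf\mid Y^A\|.
\]
Cubes larger than $Q$ or smaller than generation $L$ do not affect the supremum. Hence this space $V(Q,L,n)$ is isometric to $A_{p,q}(b,c;L,n)$.

Let $\mathsf E_j$ denote averaging over the dyadic cubes of side $2^{-j}$. The map $(f_j)\mapsto(\mathsf E_jf_j)$ is a contraction on $Y^B$. It is bounded on $Y^F$ for $1<p<\infty$ and $1\le q\le\infty$ by Stein's inequality \cite{St}, that is, by Doob's inequality, duality and interpolation. Since $\mathsf E_j$ commutes with $\chi_P$ for $j\ge j_P$, we get $\|(\mathsf E_jf_j)\mid a^\tau_{p,q}\|\ls\|f\|_*$.

On the other hand, if $\|f\mid a^\tau_{p,q}\|\le1$, then $|f_j|\le2^{jd(1/p-\tau)}$. The levels $j<j_P$ omitted in \eqref{seq} therefore contribute at most
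\[
|P|^{1/p-\tau}\sum_{j<j_P}2^{jd(1/p-\tau)}\ls1,
\]
and $\|f\|_*\ls1$. It follows that the band of $a^\tau_{p,q}$ given by $j\le k$ and $[-2^k,2^k)^d$ is uniformly complemented in a sum of $2^d$ spaces $V(Q,2k,k+1)$. By \eqref{sections}, Lemma~\ref{change} and Proposition~\ref{wav}, $\at(\rn)\lhd\bA_{p,q}$.

\emph{Step 3.} Fix one mother wavelet. Choose a dyadic cube $Q_0$ of side at most $1$ such that its wavelets belonging to cubes $Q\subset Q_0$ are supported in a compact subset of $\Omega$. Their coefficients depend only on the restriction to $\Omega$. So the corresponding band $a(Q_0)$ of $a^\tau_{p,q}$ satisfies $a(Q_0)\lhd\at(\Omega)$.

Take disjoint dyadic cubes $Q_k\subset Q_0$ of distinct sizes, and any $L_k,n_k$. Embed $V(Q_k,L_k,n_k)$ isometrically in $a(Q_0)$ by putting its $i$-th component on the level $j_{Q_k}+L_k+i$. Restriction followed by $\mathsf E_{j_{Q_k}+L_k}$ is a contractive left inverse. Since $\sum_{Q_k\subset P}|Q_k|^\tau\ls|P|^\tau$, these embeddings combine as in Step~1 to a bounded map on the $\ell_\infty$-sum. Lemma~\ref{change} yields $\bA_{p,q}\lhd a(Q_0)$. With \eqref{ext} and \eqref{pel} this proves (ii).
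\end{proof}

In the $B$-case with $q\ne p$, a branching of the tree can be made to count in $\ell_p$ or in $\ell_q$, as we choose. This has the following consequence.

\begin{lemma}\label{univ}
Let $q\ne p$ and $q<\infty$. There is $C$ such that $E\lhd_C\bB_{p,q}$ for every finite-dimensional lattice $E$ which is $q$-convex with constant $1$.
\end{lemma}

\begin{proof}
Put $\delta=\frac12|\frac1p-\frac1q|$ and $c=2^{(1+p/q)/2}$. By $q$-convexity, the norm of $E$ is a supremum of weighted $\ell_q$-norms. So, with constants depending only on $\delta$,
\[
\|a\mid E\|\sim\max_{t\in[T]}\|(2^{\delta k_{t,i}}a_i)_i\mid\ell_q\|
\]
for finitely many even integers $k_{t,i}$. Take an even $H>2(\max k_{t,i}-\min k_{t,i})$, and put $L=TH$ and
\[
\kappa_i(h)=\max_t\,(k_{t,i}-|h-tH|),\qquad0\le h\le L.
\]
If $tH$ is nearest to $h$, then $\kappa_i(h)\le k_{t,i}$ for all $i$, with equality at $h=tH$. The function $\kappa_i$ is $1$-Lipschitz and $\kappa_i(h)$ has the parity of $h$, so its increments are $\pm1$. Hence there are sets $I_i\subset[L]$ with
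\[
\frac{|[h]\cap I_i|}q+\frac{|[h]\setminus I_i|}p-\frac h2\Big(\frac1p+\frac1q\Big)=\delta\big(\kappa_i(h)-\kappa_i(0)\big).
\]

Work in $B_{p,q}(2,c;L,n)$ with the pairs $(i,\omega|_{I_i})$ as labels. Let $D_i$ be the set of all $((i,\omega|_{I_i}),\omega)$, $\omega\in[2]^L$, and let $x_i=2^{\delta\kappa_i(0)}\chi_{D_i}$. Over a node $P$ of height $h$, the set $D_i$ uses $2^{|[h]\cap I_i|}$ labels, each with $2^{|[h]\setminus I_i|}$ leaves. Thus $c^{-h/p}\|\chi_Px_i\mid Y^B\|=2^{\delta\kappa_i(h)}$. Different $i$ use different labels, so $\|\sum a_ix_i\|\sim\|a\mid E\|$.

Let $(R_Pg)_i$ be the average of $g/x_i$ over the part of $D_i$ above $P$. H\"older's inequality gives
\[
\|(2^{\delta\kappa_i(h)}(R_Pg)_i)_i\mid\ell_q\|\le c^{-h/p}\|\chi_Pg\mid Y^B\|\le\|g\|.
\]
The mean of $R_P$ over the nodes of height $h$ does not depend on $h$. It is therefore a bounded left inverse of $a\mapsto\sum a_ix_i$. Finally apply Lemma~\ref{change}.
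\end{proof}

\begin{proposition}\label{coinc}
{\upshape(i)} $\bF_{p,p}=\bB_{p,p}\simeq\bB_{p,\infty}\simeq\bM_p$, and $\bF_{p,2}\simeq\bM_p$ if $p>1$.

{\upshape(ii)} If $q<p$, then $\bB_{p,q}\simeq\bU_q:=\bB_{q+1,q}$.

{\upshape(iii)} $\ell_p^m(\ell_\infty^n)\lhd_1\bF_{p,\infty}$ for all $m,n$.
\end{proposition}

\begin{proof}
Write the leaves of $[4]^{3k+L}$ as $(j,\gamma,\omega)\in[4]^k\times[4]^{2k}\times[4]^L$, lowest digits first. The map $Jf(j,\gamma,\omega)=2^{-k/p}f(j,\omega)$ is an isometry of $F_{p,p}(4,2;L,4^k)$ into $T_p(4,2;3k+L)$. Indeed, the nodes of height at least $3k$ reproduce the norm of $f$, and a lower node contributes at most $\|f(\cdot,\omega)\mid\ell_p\|$. The average over $\gamma$, multiplied by $2^{k/p}$, is a contractive left inverse. So $\bF_{p,p}\lhd\bM_p$. The same maps, applied to $\ell^n_\infty$-valued functions and a single $\omega$, give (iii).

For $p>1$, Khintchine's inequality gives $\ell_2^n\lhd_C\ell_p^{2^n}$. Acting on the labels we obtain $\bF_{p,2}\lhd\bF_{p,p}$. Moreover $B_{p,\infty}(4,2;L,n)=\ell_\infty^n(T_p(4,2;L))$. Now (i) follows from \eqref{pel}. If $q<p$, the summands of both spaces in (ii) are $q$-convex with constant $1$, so Lemma~\ref{univ} and \eqref{pel} apply.
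\end{proof}

\section{Invariants in the Banach case}\label{invariants}

All lattices in this section are normed. For an $X(Z)$-function $f$ and a point $\omega$ of the index set of $X$ we write $f(\omega)\in Z$.

\subsection{Disjoint systems}

\begin{definition}
Let $E$ and $X$ be lattices, with $E$ finite-dimensional. We write $E\prec_CX$ if, for the indices $e$ of $E$, there are pairwise disjoint finite sets and functions $x_e,y_e\ge0$ supported in them such that $\langle x_e,y_e\rangle=1$ and
\[
\Big\|\sum a_ex_e\,\Big|\,X\Big\|\le\|a\mid E\|,\qquad\Big\|\sum b_ey_e\,\Big|\,X'\Big\|\le C\,\|b\mid E'\|.
\]
For a family $\mathcal E$ of lattices, $\mathcal E\prec X$ means that this holds for all $E\in\mathcal E$ with one constant $C$.
\end{definition}

The relation is preserved on passing to K\"othe duals. It suffices to have $\langle x_e,y_e\rangle\ge\frac12$, at the cost of doubling $C$. We regard $h_e=x_ey_e$ as a probability measure. For $a,b\ge0$ and arbitrary sets $G_e$, pairing with $\sum b_ey_e$ gives
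\begin{equation}\label{test}
\sum a_eb_e\,h_e(G_e)\le C\,\|b\mid E'\|\,\Big\|\sum a_e\chi_{G_e}x_e\,\Big|\,X\Big\|.
\end{equation}
In particular, $\|a\mid E\|\le C\|\sum a_ex_e\|$. The next two lemmas are variants of arguments in \cite{BCLT,CK}.

\begin{lemma}\label{khin}
If $E\lhd_CX$ for all $E\in\mathcal E$, then $\mathcal E\prec X(\ell_2)$.
\end{lemma}

\begin{proof}
Let $RJ=\mathrm{id}_E$, $\|J\|\le1$ and $\|R\|\le C$. The space $X$ is the dual of the closure $X'_0$ of the finitely supported functions in $X'$. By local reflexivity \cite{AK}, we may replace $R^*$ by an operator $V:E'\to X'_0$ with $\|V\|\le2C$ and $\langle J\delta_e,V\delta_e\rangle=1$, where $\delta_e$ are the unit vectors. Restrict $|J\delta_e|$ and $|V\delta_e|$ to a finite set on which their pairing is at least $\frac12$, and put them in the $e$-th coordinate of $\ell_2$. By Khintchine's inequality,
\[
\Big\|\Big(\sum|a_eJ\delta_e|^2\Big)^{1/2}\,\Big|\,X\Big\|\ls\E\Big\|\sum\pm a_eJ\delta_e\,\Big|\,X\Big\|\le\|a\mid E\|.
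\]
The same estimate applies to $V$. It remains to normalise.
\end{proof}

\begin{lemma}\label{peel}
Let $1\le r,t\le\infty$ and $r\ne t$. If $\{\ell_r^n\}_n\prec X(\ell_t)$, then $\{\ell_r^n\}_n\prec X$.
\end{lemma}

\begin{proof}
By duality we may assume $t<r$. Given a system for $\ell_r^N$, put $\xi_i(\omega)=\|x_i(\omega)\mid\ell_t\|$ and $\eta_i(\omega)=\|y_i(\omega)\mid\ell_{t'}\|$. Then $\langle\xi_i,\eta_i\rangle\ge1$ and
\[
\Big\|\frac1N\sum\xi_k\,\Big|\,X\Big\|\le\Big\|\Big(\frac1N\sum\xi_k^t\Big)^{1/t}\,\Big|\,X\Big\|\le N^{\frac1r-\frac1t}.
\]
For independent uniform indices $i_1,\dots,i_m$, the expectation of $\sum_{\nu\ne\nu'}\langle\xi_{i_{\nu'}},\eta_{i_\nu}\rangle$ is thus at most $Cm^2N^{1/r-1/t}$. If $N$ is large, some choice makes this sum at most $\frac12$. The sets $G_\nu=\{\xi_{i_\nu}>\max_{\nu'\ne\nu}\xi_{i_{\nu'}}\}$ are disjoint, and $\langle\chi_{G_\nu}\xi_{i_\nu},\eta_{i_\nu}\rangle\ge\frac12$. In particular the indices are distinct. The functions $\chi_{G_\nu}\xi_{i_\nu}$ and $\chi_{G_\nu}\eta_{i_\nu}$ show that $\ell_r^m\prec_{2C}X$.
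\end{proof}

\subsection{A pruning lemma}

The following lemma plays the part that Rosenthal's inequality for independent random variables plays in $L_p$. Its point is that all sets are controlled at once, however long the chains of nested sets may be.

\begin{lemma}\label{prune}
Let $\mathcal L$ be a family of sets any two of which are disjoint or nested. Let $(\mu_\nu,h_\nu)$, $\nu\in[m]$, be independent random pairs of finitely supported positive measures, taking finitely many values. Assume that $h_\nu$ is a probability measure and $\supp h_\nu\subset\supp\mu_\nu$. Put $\sigma=\sum_\nu\E\mu_\nu$. Then there are random sets $G_\nu$ with $\E h_\nu(G_\nu)\ge\frac12$ such that, for each $P\in\mathcal L$,
\[
\mu_\nu(G_\nu\cap P)\le8m\,\sigma(P)\qquad\text{for all $\nu$ with at most one exception.}
\]
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$ put $D_{\nu,k}=\{2^k\le h_\nu/\mu_\nu<2^{k+1}\}$ and $D^+_{\nu,k}=\bigcup_{l\ge k}D_{\nu,l}$. Let $U_{\nu,k}$ be the union of all $P\in\mathcal L$ with $\mu_\nu(P\cap D^+_{\nu,k})>8m\,\sigma(P)$. The finite set $U_{\nu,k}\cap\supp\sigma$ is covered by pairwise disjoint sets of this kind. Therefore $\sigma(U_{\nu,k})\le\mu_\nu(D^+_{\nu,k})/(8m)$, and
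\[
\sum_k2^{k+1}\sigma(U_{\nu,k})\le\frac1{8m}\sum_l2^{l+2}\mu_\nu(D_{\nu,l})\le\frac1{2m}.
\]
Define
\[
G_\nu=\bigcup_k\Big(D_{\nu,k}\setminus\bigcup_{\nu'\ne\nu}U_{\nu',k}\Big).
\]
Since $\mu_\nu$ is independent of $U_{\nu',k}$ and $\E\mu_\nu\le\sigma$,
\[
1-\E h_\nu(G_\nu)\le\sum_{\nu'\ne\nu}\sum_k2^{k+1}\,\E\mu_\nu(U_{\nu',k})\le\sum_{\nu'\ne\nu}\E\sum_k2^{k+1}\sigma(U_{\nu',k})\le\frac12.
\]
Now let $P\in\mathcal L$ meet $\bigcup_\nu G_\nu$. Choose $(\nu,k)$ with $k$ minimal such that $P$ meets $G_\nu\cap D_{\nu,k}$. For $\nu'\ne\nu$ we have $G_{\nu'}\cap P\subset D^+_{\nu',k}$ and $P\not\subset U_{\nu',k}$. Hence $\mu_{\nu'}(G_{\nu'}\cap P)\le8m\,\sigma(P)$.
\end{proof}

\begin{proposition}\label{obstr}
{\upshape(i)} If $p<r<q\le\infty$, then $\{\ell_r^n\}_n\not\prec\bB_{p,q}$.

{\upshape(ii)} If $q<\infty$ and $1\le r<\infty$, there is no $C$ such that $\ell_r^m(\ell_\infty^n)\lhd_C\bF_{p,q}$ for all $m,n$.
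\end{proposition}

\begin{proof}
\emph{Step 1.} Suppose that $\ell_r^{mN}\prec_C\bB_{p,q}$ for all $m,N$. Split the indices into $m$ groups of size $N$, and choose $i_\nu$ uniformly and independently from the $\nu$-th group. Apply Lemma~\ref{prune} to the pairs $(x_{i_\nu}^p,h_{i_\nu})$ and to the family of all sets $S=\{j\}\times P$, where $j$ is a label and $P$ a node of the same summand. Here $\sigma=\frac1N\sum_ix_i^p$, so
\[
\|\sigma^{1/p}\|\le N^{-1/p}(mN)^{1/r}\to0\qquad(N\to\infty).
\]
The function $f=\sum_\nu\chi_{G_\nu}x_{i_\nu}$ satisfies
\[
\|\chi_Sf\mid\ell_p\|\le\max_\nu\|\chi_Sx_{i_\nu}\mid\ell_p\|+(8m^2)^{1/p}\|\chi_S\sigma^{1/p}\mid\ell_p\|.
\]
Taking the $\ell_q$-norm in $j$ and the weighted maximum in $P$, we find $\|f\|\le m^{1/q}+o(1)$. The expectation of \eqref{test}, with coefficients $1$ at $i_1,\dots,i_m$, gives $\frac m2\le Cm^{1/r'}\E\|f\|$. Hence $m^{1/r}\le2Cm^{1/q}$ for all $m$, which is false.

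\emph{Step 2.} Let $Z=\ell_q(\ell_2)$ and $t=\max\{p,q,2\}$. Then $Z$ has a lower $t$-estimate with constant $1$. Note that $\bF_{p,q}$ is a band of $\bM_p(\ell_q)$. If (ii) fails, Lemma~\ref{khin} provides systems $x_{\nu,k},y_{\nu,k}$, $\nu\in[m]$, $k\in[n]$, for $\ell_r^m(\ell_\infty^n)\prec_C\bM_p(Z)$.

Put $\xi_{\nu,k}(\omega)=\|x_{\nu,k}(\omega)\mid Z\|$, and choose $k_\nu\in[n]$ uniformly and independently. Apply Lemma~\ref{prune} to the family of all nodes, with $\mu_\nu=\xi_{\nu,k_\nu}^p$ and with the marginal of $h_{\nu,k_\nu}$ in $\omega$. Since
\[
(\E\mu_\nu)^{1/p}\le\Big(\frac1n\sum_k\xi_{\nu,k}^t\Big)^{1/t}\le n^{-1/t}\Big\|\sum_kx_{\nu,k}(\cdot)\,\Big|\,Z\Big\|,
\]
we have $\|\sigma^{1/p}\mid\bM_p\|\le mn^{-1/t}$. Singletons are nodes. Hence, pointwise,
\[
\sum_\nu\chi_{G_\nu}\xi_{\nu,k_\nu}\le\Big(\sum_\nu\chi_{G_\nu}\mu_\nu\Big)^{1/p}+m(8m\sigma)^{1/p}.
\]
By the lemma again, the first term on the right has norm at most $1+(8m^2)^{1/p}\|\sigma^{1/p}\|$ in $\bM_p$. So $\|\sum_\nu\chi_{G_\nu}x_{\nu,k_\nu}\|\le1+o(1)$ as $n\to\infty$. Now \eqref{test} gives $m^{1/r}\le2C$ for all $m$, a contradiction.
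\end{proof}

Let $\Sigma(X)$ be the set of all $r\in[1,\infty)\setminus\{2\}$ with $\ell_r\lhd X$.

\begin{corollary}\label{sigma}
We have $\Sigma(\bF_{p,q})=\{p,q\}\setminus\{2,\infty\}$. If $q\ne p$ and $q<\infty$, then
\[
\Sigma(\bB_{p,q})=\big(\{p\}\cup[q,\infty)\big)\setminus\{2\}.
\]
\end{corollary}

\begin{proof}
By \eqref{sections}, $r$ belongs to these sets exactly when the spaces $\ell_r^n$ are uniformly complemented. Now $\ell_q^n$ is a band of $\bA_{p,q}$, and $\ell_p^n$ is a band of $\bF_{p,p}\simeq\bM_p$. Together with Lemma~\ref{univ} this gives the inclusions $\supset$.

For the converse, note that $\bB_{p,q}$ has an upper $\min\{p,q\}$-estimate. So, by Proposition~\ref{obstr}(i), $\{\ell_r^n\}_n\prec\bB_{p,q}$ forces $r=p$ or $r\ge q$. The case $q=\infty$ shows that $\{\ell_r^n\}_n\prec\bM_p$ forces $r\in\{p,\infty\}$. It remains to apply Lemma~\ref{khin}, and then Lemma~\ref{peel} once to $\bB_{p,q}(\ell_2)$ or twice to $\bM_p(\ell_q)(\ell_2)$.
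\end{proof}

\subsection{Trees as test spaces}

The set $\Sigma$ does not distinguish $\bF_{p,q}$ from $\bF_{q,p}$, nor $\bM_2$ from $\mathrm{bmo}$. For this we test with the family $\cT_p=\{T_p(4,2;L)\}_L$. By Lemma~\ref{khin},
\begin{equation}\label{MT}
\bM_p\lhd X\qquad\text{implies}\qquad\cT_p\prec X(\ell_2).
\end{equation}

\begin{proposition}\label{trees}
{\upshape(i)} If $\cT_p\prec X$ and $X$ has an upper $r$-estimate, $r\le\infty$, then $r\le p$.

{\upshape(ii)} Let $Z$ have a lower $t$-estimate with constant $1$ for some $t<\infty$. If $\cT_p\prec X(Z)$, then $\cT_p\prec X$.

{\upshape(iii)} If $X$ is the wavelet sequence space of $F^s_{\infty,q}(\rn)$, $q<\infty$, then $\cT_p\not\prec X$.

{\upshape(iv)} If $X$ is a sublattice of some space $L_r(\ell_\infty)$, $r<\infty$, then $\cT_p\not\prec X$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Identify the four digits with pairs of bits. For a node $v$ of height $h$ and $\gamma\in\{0,1\}^h$, let $S(v,\gamma)$ consist of the leaves of $v$ whose lowest $h$ digits have the second bits $\gamma$. This set has $2^h$ elements, and at most $2^{h(P)}$ of them lie in any node $P$. So its characteristic function has norm $1$. If $v$ is the root, the $2^L$ sets $S(v,\gamma)$ partition the leaves, while the constant function $1$ has norm $2^{L/p}$. Hence $2^{L/p}\ls2^{L/r}$, which proves (i).

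\emph{Step 2.} Fix $l$, and let $L=nl$ with $n$ large. A \emph{copy} of order $k$, $0\le k<n$, is given by a node of height $(k+1)l$ and by $\gamma\in\{0,1\}^{kl}$. It consists of the $4^l$ sets $S_v=S(v,\gamma)$, where $v$ runs through the subnodes of height $kl$. The functions $\chi_{S_v}$ span $T_p(4,2;l)$ isometrically, and averaging over the $S_v$ is a contractive projection onto their span. Given a system for $T_p(4,2;L)$ with constant $C$, write $x_S=\sum_{e\in S}x_e$. Then
\begin{equation}\label{copy}
x_{S_v}\qquad\text{and}\qquad y_v=|S_v|^{-1}\sum_{e\in S_v}y_e
\end{equation}
form a system for $T_p(4,2;l)$ with the same constant.

For each $k$, the copies of order $k$ partition the leaves. If $e$ lies in the set $S_v$ of such a copy, put $W_k(e)=\bigcup_{v'\ne v}S_{v'}$. The sets $W_0(e),\dots,W_{n-1}(e)$ are disjoint, since $W_k(e)$ lies between the ancestors of $e$ of heights $kl$ and $(k+1)l$.

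A \emph{transversal} is a union of sets $S_{v'}$, at most one from each $W_k(e)$. Its characteristic function has norm at most $1$. Indeed, a node not containing $e$ meets only one $W_k(e)$. A node of height $h$ containing $e$ meets only those with $kl<h$, and $\sum_{kl<h}2^{kl}\le2^h$. As $W(e)=\bigcup_kW_k(e)$ is a union of fewer than $4^l$ transversals,
\begin{equation}\label{W}
\|x_{W(e)}\|\le4^l,\qquad\text{independently of }n.
\end{equation}

We use this through the following averaging argument. Suppose that $\phi_k(e)\ge0$ and $\frac1n\sum_k\phi_k(e)\le\frac12\,4^{-l}$ for every leaf $e$. Then there is a copy, of some order $k$, such that
\begin{equation}\label{good}
|S_v|^{-1}\sum_{e\in S_v}\phi_k(e)\le\tfrac12\qquad\text{for each of its sets }S_v.
\end{equation}

\emph{Step 3.} We prove (ii). Put $\xi_S(\omega)=\|x_S(\omega)\mid Z\|$, $\xi_e=\xi_{\{e\}}$ and $\eta_e(\omega)=\|y_e(\omega)\mid Z'\|$. The marginal of $h_e$ in $\omega$ is at most $\xi_e\eta_e$. Let
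\[
\phi_k(e)=h_e\{\xi_{W_k(e)}\ge\xi_e\},
\]
and let $N(\omega)$ be the number of those $k$ for which $\xi_{W_k(e)}(\omega)\ge\xi_e(\omega)$. The lower estimate gives $N^{1/t}\xi_e\le\xi_{W(e)}$. By \eqref{W},
\[
\frac1n\sum_k\phi_k(e)\le\int\Big(\frac Nn\Big)^{1/t}\,\mathrm dh_e\le n^{-1/t}\langle\xi_{W(e)},\eta_e\rangle\le4^lCn^{-1/t}.
\]
For large $n$ take a copy with \eqref{good}. The sets $G_v=\{\xi_{S_v}>\max_{v'\ne v}\xi_{S_{v'}}\}$ are disjoint, and $G_v\supset\{\xi_e>\xi_{W_k(e)}\}$ for $e\in S_v$. Hence $\chi_{G_v}\xi_{S_v}$ and $\chi_{G_v}\|y_v(\cdot)\mid Z'\|$ have pairing at least $\frac12$. They inherit the norm bounds of \eqref{copy}. So $T_p(4,2;l)\prec_{2C}X$ for every $l$.

\emph{Step 4.} In (iii) we may take as indices the dyadic cubes of side at most $1$ in $2^d$ disjoint copies of $\rn$, with
\[
\|f\|^q=\sup_PN_P(f),\qquad N_P(f)=|P|^{-1}\sum_{Q\subset P}|f_Q|^q|Q|.
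\]
For finitely supported $f$ it suffices to take $P\in\supp f$. This is because $N_P(f)=\sum_i\frac{|Q_i|}{|P|}N_{Q_i}(f)$, where the $Q_i$ are the maximal cubes of $\supp f$ inside $P$.

Let $\phi_k(e)=h_e\{Q:N_Q(x_{W_k(e)})>1\}$. By \eqref{W}, $\sum_kN_Q(x_{W_k(e)})\le4^{lq}$, so $\sum_k\phi_k(e)\le4^{lq}$. For large $n$ take a copy with \eqref{good}. Put $G_e=\{Q:N_Q(x_{W_k(e)})\le1\}$ and $f=\sum_e\chi_{G_e}x_e$, summed over the leaves of this copy. If $Q\in G_e$ and $e\in S_v$, then
\[
N_Q(f)\le N_Q(x_{S_v})+N_Q(x_{W_k(e)})\le2.
\]
Thus $\|f\|\le2$. But $g=4^{-l}\sum_vy_v$ has dual norm at most $C2^{-l/p}$, and $\langle f,g\rangle\ge\frac12$. This is impossible for large $l$.

\emph{Step 5.} In (iv) there are functions $\zeta_e\ge0$ with $\|x_S\|^r=\int\zeta_S$, where $\zeta_S=\max_{e\in S}\zeta_e$. Fix a leaf $e$ and take $n=4^l$. Build a transversal by choosing, for $k=0,1,\dots$, the set $S_{v'}\subset W_k(e)$ that increases this integral most, say by $\delta_k$. Then $\sum_k\delta_k\le1$. If $S$ is the part built before step $k$, then
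\[
\|x_{W_k(e)}\|^r\le\int\zeta_S+\sum_{S_{v'}\subset W_k(e)}\int(\zeta_{S_{v'}}-\zeta_S)_+\le1+4^l\delta_k.
\]
For some $k$ this is at most $2$. On the other hand, $C\|x_{W_k(e)}\|\ge\|\chi_{W_k(e)}\|\ge2^{(l-1)/p}$. Again this is impossible for large $l$.
\end{proof}

\section{The case $p<1$}\label{small}

The averaging operators of Lemma~\ref{change} are no longer uniformly bounded when $p<1$. We show that nothing can replace them. Throughout this section $0<p<1$ and $0<\theta<1$.

A set $A\subset\no$ is \emph{$C$-sparse} if $|A\cap P|\le C|P|^\theta$ for all dyadic intervals $P$, and \emph{sparse} if this holds for some $C$. Dealing out its elements cyclically, in increasing order, splits a $C$-sparse set into $\lceil C\rceil$ sets which are $2$-sparse. Let $\cK$ be the set of sequences $f$ with $|f|\le1$ and $2$-sparse support. A sequence in the unit ball of $\ms_{p,\theta}$ is bounded by $1$, so $\|f\mid\ms_{1,\theta}\|\le\|f\mid\ms_{p,\theta}\|$.

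\begin{lemma}\label{env}
For every continuous linear functional $y$ on $\ms_{p,\theta}$ and every $f\in\ms_{p,\theta}$,
\[
|y(f)|\le4\,\|f\mid\ms_{1,\theta}\|\,\sup_\cK|y|.
\]
\end{lemma}

\begin{proof}
It suffices to prove $|y(f)|\le\sup_\cK|y|$ for $f\ge0$ with $\|f\mid\ms_{1,\theta}\|\le1$. For $M\in\mathbb N$ write $f=\lfloor Mf\rfloor/M+g$. List each $k$ exactly $\lfloor Mf(k)\rfloor\le M$ times, and deal the list out cyclically to $M$ sets. They are $2$-sparse, so $|y(f-g)|\le\sup_\cK|y|$.

We have $0\le g\le\min\{f,1/M\}$. Distribute $k=0,1,\dots$ among $\lceil M^p\rceil$ classes, always choosing a class on which the current sum of $g^p$ is least. On any interval, the sums of $g^p$ over two classes then differ by at most $2M^{-p}$. So $g$ splits into $\lceil M^p\rceil$ pieces $g_i$ with $\|g_i\mid\ms_{p,\theta}\|^p\le M^{-p}(\|f\mid\ms_{p,\theta}\|^p+2)$. Hence $y(g)=O(M^{p-1})$, and we let $M\to\infty$.
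\end{proof}

Functionals on $\ms_{p,\theta}$ need not be given by sequences. Let $\Xi$ be the open subset of the Stone-\v Cech compactification $\beta\no$ formed by the ultrafilters that contain a sparse set. Then $C_c(\Xi)$ is the space of bounded sequences with sparse support. On a fixed sparse set the quasi-norm of $\ms_{p,\theta}$ is equivalent to the supremum norm. Therefore each continuous functional is represented on $C_c(\Xi)$ by a Radon measure.

\begin{lemma}\label{rank}
Among any $\mu$ distinct points of $\Xi$, at least $\mu^\theta$ contain a common $4$-sparse set.
\end{lemma}

\begin{proof}
Fix a power of two $H\ge\mu$ and write $k=Hw+z$ with $0\le z<H$. An ultrafilter in $\Xi$ is determined by its residue $z$ and its image $\mathcal W$ under $k\mapsto w$, and $\mathcal W\in\Xi$. Let $\mathcal W_i$ be the distinct images that occur and $Z_i$ the corresponding sets of residues, so that $\sum|Z_i|=\mu$. Choose disjoint $2$-sparse sets $W_i\in\mathcal W_i$.

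Keep every $\lfloor|Z_i|^{1-\theta}\rfloor$-th element of $Z_i$, starting with the first. The resulting set $Z_i'$ has at least $|Z_i|^\theta$ elements. It is $3$-sparse, because $|Z_i\cap P|\le|P|^\theta|Z_i|^{1-\theta}$. As $\sum|Z_i|^\theta\ge\mu^\theta$, we may discard elements until $\sum|Z_i'|=\lceil\mu^\theta\rceil$.

Let $A=\bigcup_i(HW_i+Z_i')$. For $|P|\le H$ we have $|A\cap P|\le3|P|^\theta$. For $|P|>H$ we have $|A\cap P|\le2\mu^\theta\cdot2(|P|/H)^\theta\le4|P|^\theta$. The set $A$ belongs to all the ultrafilters we have kept.
\end{proof}

\begin{lemma}\label{round}
Let $y_e$ be finitely many Radon measures on $\Xi$, all of whose atoms have modulus less than $\eta$. Let $g=\frac1M\sum_{l=1}^Mg_l$ with $g_l\in\cK$. There is a random $f\in C_c(\Xi)$ with $\|f\mid\ms_{p,\theta}\|^p\le4$ such that
\[
\E|y_e(f)|^p\ge c_p|y_e(g)|^p\qquad\text{whenever }|y_e(g)|\ge\eta,
\]
where $c_p>0$ depends only on $p$.
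\end{lemma}

\begin{proof}
By compactness, $\bigcup_l\supp g_l$ has a finite partition into sets $D$ with $|y_e|(\overline D)\le\eta$ for all $e$. List the pairs $(k,l)$ with $k\in\supp g_l$ lexicographically, and cut the list into blocks of $M$ consecutive pairs. Pad an incomplete last block with zero terms. Put two blocks in the same class if, for each $t\in[M]$, the points $k$ of their $t$-th pairs lie in the same set $D$. There are finitely many classes.

For a class $\mathcal B$ let $\phi_{t,\mathcal B}$ be the sum of $g_l(k)\delta_k$ over the $t$-th pairs of its blocks. Each $k$ occupies at most $M$ consecutive places, so it occurs at most once in this sum. Thus $|\phi_{t,\mathcal B}|\le1$ and $|y_e(\phi_{t,\mathcal B})|\le\eta$. Choose $t(\mathcal B)\in[M]$ uniformly and independently, and put $f=\sum_{\mathcal B}\phi_{t(\mathcal B),\mathcal B}$. Then $\E f=g$. The pairs with $k$ in a dyadic interval $P$ meet at most $2|P|^\theta+2$ blocks, which gives $\|f\|^p\le4$.

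The variable $Z=y_e(f)$ is a sum of independent variables bounded by $\eta$. If $\sigma^2$ is its variance, then $\E|Z-\E Z|^4\le3\sigma^4+4\eta^2\sigma^2$. For $|\E Z|\ge\eta$ this gives $\|Z\|_4\le3\|Z\|_2$. H\"older's inequality now yields $\|Z\|_p\gtrsim\|Z\|_2\ge|\E Z|$.
\end{proof}

\begin{proposition}\label{rigid}
If $0<\vartheta<1$ and $\ms_{p,\vartheta}\lhd\ms_{p,\theta}$, then $\vartheta\ge\theta$.
\end{proposition}

\begin{proof}
Suppose that $\vartheta<\theta$, and let $R:\ms_{p,\theta}\to\ms_{p,\vartheta}$ have norm $1$ and a bounded right inverse. Let $N$ be a large power of two and $n=N^\vartheta$. Put $y_e(f)=(Rf)(e)$ for $0\le e<N$. Then
\begin{equation}\label{two}
\sum_e|y_e(f)|^p\le n\|f\|^p,\qquad\Big\|\sum_eb_ey_e\Big\|\gtrsim\frac nN\sum_e|b_e|.
\end{equation}
For the second estimate, note that each residue class modulo $\lceil N/n\rceil$ in $[0,N)$ has at most $1+|P|^\vartheta$ points in a dyadic interval $P$, and test on the class carrying most of $|b|$. With a constant $K=K(p)\ge2^{1/(1-p)}$ to be fixed later, set
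\[
\ve=(\log N)^{-2},\qquad\nu=Kn\ve^{-p/(1-p)},\qquad\eta=\frac{\ve n}{2\nu}=\frac{\ve^{1/(1-p)}}{2K}.
\]

\emph{Step 1.} We remove the large atoms. Consider pairs $(e_i,\cU_i)$, $i\in[\mu]$, with distinct $e_i$, distinct $\cU_i\in\Xi$ and $|y_{e_i}(\{\cU_i\})|\ge\eta$. By Lemma~\ref{rank} and regularity, for at least $\mu^\theta$ values of $i$ there are disjoint sets $A_i\in\cU_i$ with $4$-sparse union and $|y_{e_i}(\chi_{A_i})|\ge\eta/2$. Insert $\sum\pm\chi_{A_i}$ into \eqref{two} and average over the signs. This gives $\mu^\theta\eta^p\ls n$. Hence $\mu=o(N)$, because $\vartheta<\theta$.

Take a maximal system of such pairs and discard the indices $e_i$. For the other $e$, let $y_e'$ be the measure $y_e$ with its atoms at the points $\cU_i$ deleted. By maximality all atoms of $y'_e$ have modulus less than $\eta$. The first estimate in \eqref{two} holds for the $y'_e$ and $f\in C_c(\Xi)$, as one sees by setting $f=0$ on small clopen neighbourhoods of the $\cU_i$.

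\emph{Step 2.} Call a nonempty set $I$ of remaining indices \emph{heavy} if some $f_I\in\cK$ satisfies $|y'_e(f_I)|\ge\ve n/|I|$ for all $e\in I$. Then $|I|^{1-p}(\ve n)^p\le2n$, so $|I|\le\nu$. We claim that disjoint heavy sets have total size less than $\nu$.

Otherwise some of them have total size $M\in[\nu,2\nu]$. Put $g=\sum_I\pm\frac{|I|}Mf_I$, an average of $M$ elements of $\cK$. For each of the $M$ indices involved, random signs give $|y'_e(g)|\ge\ve n/M\ge\eta$ with probability at least $\frac12$. Fix signs for which this happens for at least $M/2$ indices. Lemma~\ref{round} and \eqref{two} yield
\[
4n\ge c_p\,\frac M2\Big(\frac{\ve n}M\Big)^p\ge\frac{c_p}2K^{1-p}n.
\]
For large $K$ this is false, and the claim follows.

Discard a maximal disjoint family of heavy sets. For $f\in\cK$, the $k$-th largest of the remaining numbers $|y'_e(f)|$ is then less than $\ve n/k$. So their sum is at most $\ve n(1+\log N)$.

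\emph{Step 3.} Consider the polytope of all $b\in[-1,1]^N$ which vanish at the discarded indices and satisfy $\sum_eb_ey_e(\{\cU_i\})=0$ for $i\in[\mu]$. These are at most $3\mu+\nu=o(N)$ real linear conditions. So an extreme point $b$ has at least $N/2$ coordinates equal to $\pm1$. On $\cK$ we have $\sum b_ey_e=\sum b_ey'_e$. By \eqref{two}, Lemma~\ref{env} and Step~2,
\[
n\ls\Big\|\sum_eb_ey_e\Big\|\le4\ve n(1+\log N).
\]
This fails for large $N$.
\end{proof}

\section{Isomorphic classification}\label{class}

We begin with the Banach case.

\begin{theorem}\label{main}
Let $d\in\mathbb N$, $s\in\mathbb R$, $1\le p<u<\infty$, $1\le q\le\infty$ and $0<\tau<1/p$, with $p>1$ in the $F$-case. The spaces on $\rn$ have the following isomorphic types.
\[
\begin{array}{l|l}
\text{space}&\text{type}\\ \hline
F^{s,\tau}_{p,2},\ \ F^{s,\tau}_{p,p},\ \ B^{s,\tau}_{p,p},\ \ B^{s,\tau}_{p,\infty},\ \ {\mathcal N}^s_{u,p,\infty}&\bM_p\\[2pt]
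\ft,\quad q\notin\{p,2\}&\bF_{p,q}\\[2pt]
\bt,\quad p<q<\infty&\bB_{p,q}\\[2pt]
\bt,\quad q<p&\bU_q\\[2pt]
\MB,\quad q<\infty&\ell_q(\bM_p)
\end{array}
\]
Two of these spaces are isomorphic if, and only if, they lie in the same row and the indices shown in the right column agree. For a bounded Lipschitz domain $\Omega$, the space $\at(\Omega)$ has the same type as $\at(\rn)$.
\end{theorem}

\begin{proof}
The table and the statement on domains follow from \eqref{N} and Propositions~\ref{types} and \ref{coinc}. We have to separate the types.

\emph{Step 1.} Consider the first two rows, writing $\bM_p$ as $\bF_{p,p}$. If $q_2<\infty$, then \eqref{MT} and Proposition~\ref{trees}(ii), with $Z=\ell_{q_2}(\ell_2)$, followed by Proposition~\ref{trees}(i), give
\begin{equation}\label{pp}
\bM_{p_1}\lhd\bF_{p_2,q_2}\quad\Longrightarrow\quad\cT_{p_1}\prec\bM_{p_2}\quad\Longrightarrow\quad p_2\le p_1.
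\end{equation}
Let $\bF_{p_1,q_1}\simeq\bF_{p_2,q_2}$. By Propositions~\ref{coinc}(iii) and \ref{obstr}(ii), $q_1$ and $q_2$ are both finite or both infinite. If they are infinite, Corollary~\ref{sigma} gives $p_1=p_2$. If they are finite, then $p_1=p_2=p$ by \eqref{pp}. Corollary~\ref{sigma} then shows that $q_1=q_2$ or $q_1,q_2\in\{p,2\}$.

\emph{Step 2.} The set $\Sigma$ is finite in the first two rows and infinite in the next two. There it determines $q$ as its least accumulation point. It has an isolated point, namely $p$, exactly when $p<q$ and $p\ne2$. So only $\bB_{2,q}$ and $\bU_q$ with $q>2$ remain to be separated. If they were isomorphic, then $\bM_2\lhd\bU_q$. By \eqref{MT} and Proposition~\ref{trees}(ii) we would have $\cT_2\prec\bU_q$. As $\bU_q$ has an upper $q$-estimate, this contradicts Proposition~\ref{trees}(i).

\emph{Step 3.} Let $q<\infty$ and $\ell_q(\bM_p)\simeq X$, where $X$ is a type from the table. Suppose that $X$ lies in one of the first four rows, or that $X=\ell_r(\bM_{p_2})$ with $r>q$. Then $X\simeq\ell_r(X)$ for some $r\in(q,\infty]$. Lemma~\ref{hump} gives $X\lhd\bM_p$, and hence $\ell_q(\ell_\infty)\lhd\bM_p$. This contradicts Proposition~\ref{obstr}(ii). By symmetry, the only possibility left is $X=\ell_q(\bM_{p_2})$. Lemma~\ref{hump} then gives $\bM_p\lhd\bM_{p_2}\lhd\bM_p$, so $p=p_2$ by \eqref{pp}.
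\end{proof}

For Besov-Morrey spaces no restriction on $p$ and $q$ is needed.

\begin{theorem}\label{main-N}
Let $d_i\in\mathbb N$, $s_i\in\mathbb R$, $0<p_i<u_i<\infty$ and $0<q_i\le\infty$, $i=1,2$. Then
\[
{\mathcal N}^{s_1}_{u_1,p_1,q_1}({\mathbb R}^{d_1})\simeq{\mathcal N}^{s_2}_{u_2,p_2,q_2}({\mathbb R}^{d_2})
\]
if, and only if, $q_1=q_2$ and
\[
\text{either}\quad p_1=p_2\ge1,\qquad\text{or}\quad p_1=p_2<1\quad\text{and}\quad u_1=u_2.
\]
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{N} and Proposition~\ref{types}(i).

\emph{Step 1.} We show that $\ell_q(\ell_\infty)\lhd\ms_{p,\theta}$ is impossible for $0<p,q<\infty$. Otherwise there are uniformly bounded maps $J:E\to\ms_{p,\theta}$ and $R:\ms_{p,\theta}\to E$ with $RJ=\mathrm{id}$, where $E=\ell_q^m(\ell_\infty^n)$. The convex hull of the unit ball of $E$ is the unit ball of $\widehat E=\ell^m_{\max\{q,1\}}(\ell_\infty^n)$. If $p\ge1$, it follows that $\widehat E\lhd_C\ms_{p,\theta}\simeq\bM_p$.

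If $p<1$, then $J:\widehat E\to\ms_{1,\theta}$ is uniformly bounded. By Lemma~\ref{env}, $\|Rf\mid\widehat E\|\ls\|f\mid\ms_{1,\theta}\|$ for $f\in\ms_{p,\theta}$. The set $A=\{\max_e|J\delta_e|>\ve\}$ is sparse, so $R_Af=R(\chi_Af)$ is defined and uniformly bounded on all of $\ms_{1,\theta}$. Moreover $\|(1-\chi_A)J\delta_e\mid\ms_{1,\theta}\|\ls\ve^{1-p}$. Thus $R_AJ\to\mathrm{id}$ as $\ve\to0$, and $\widehat E\lhd_C\ms_{1,\theta}\simeq\bM_1$. Both conclusions contradict Proposition~\ref{obstr}(ii).

\emph{Step 2.} Let $Z_i=\ms_{p_i,\theta_i}$ with $\theta_i=1-p_i/u_i$, and assume $\ell_{q_1}(Z_1)\simeq\ell_{q_2}(Z_2)$. If $q_1<q_2$, Lemma~\ref{hump} with $W=\ell_{q_2}(Z_2)$ gives $\ell_{q_1}(Z_1)\lhd Z_1$, which contradicts Step~1. By symmetry $q_1=q_2$. Now $Z_1\lhd Z_2\lhd Z_1$, by Lemma~\ref{hump} if $q_1<\infty$ and by Proposition~\ref{types}(i) otherwise. Hence $Z_1\simeq Z_2$.

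The space $\ms_{p,\theta}$ is $\min\{p,1\}$-normed. The characteristic functions of the $t=\lceil N^{1-\theta}\rceil$ residue classes modulo $t$ in $[0,N)$ are uniformly bounded in it, while their sum has quasi-norm $\sim t^{1/p}$. So it is not $r$-normable for $r>p$. Therefore $\min\{p_1,1\}=\min\{p_2,1\}$. If this number is $1$, then $p_1=p_2$ by \eqref{pp}. Otherwise $p_1=p_2<1$, and Proposition~\ref{rigid} gives $\theta_1=\theta_2$, that is, $u_1=u_2$.
\end{proof}

Finally we compare with the classical scales, including $F^s_{\infty,q}$.

\begin{theorem}\label{new}
No space in Theorem~\ref{main} is isomorphic to a complemented subspace of $A^{s_0}_{p_0,q_0}({\mathbb R}^{d_0})$, where $d_0\in\mathbb N$, $s_0\in\mathbb R$ and $1\le p_0,q_0\le\infty$.
\end{theorem}

\begin{proof}
Otherwise $\bM_p\lhd X$ for some $p$, where $X$ is the wavelet sequence space of $A^{s_0}_{p_0,q_0}$. Then $X$ is not separable, so $p_0=\infty$ or $q_0=\infty$. By \eqref{MT} and Proposition~\ref{trees}(ii), $\cT_p\prec X$.

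If $X=\ell_\infty$ or $X=\ell_\infty(\ell_{p_0})$ with $p_0<\infty$, part (ii) of that proposition leads to $\cT_p\prec\ell_\infty$, contrary to part (i). The sequence spaces of $B^{s_0}_{\infty,q_0}$, $q_0<\infty$, and of $F^{s_0}_{p_0,\infty}$, $p_0<\infty$, are sublattices of $\ell_{q_0}(\ell_\infty)$ and $L_{p_0}(\ell_\infty)$, so part (iv) excludes them. Part (iii) excludes $F^{s_0}_{\infty,q_0}$ with $q_0<\infty$.
\end{proof}

\begin{remark}
Since $\mathrm{bmo}=F^0_{\infty,2}=F^{0,1/2}_{2,2}$, the isomorphic type of $F^{s,\tau}_{2,2}$ is constant for $0<\tau<\frac12$ and changes at both ends of this interval. Note also that for $q<\infty$ and $\tau=\frac1p-\frac1u$ the embedding $\MB\hookrightarrow\bt$ is known to be proper, see \cite{YSY}. In the range of Theorem~\ref{main} much more is true: such a space $\bt$ is isomorphic to no Besov-Morrey space of that range.
\end{remark}

\begin{remark}\label{open}
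We have not classified the spaces $F^{s,\tau}_{1,q}$, the spaces $\at$ with $\min\{p,q\}<1$ (apart from $B^{s,\tau}_{p,\infty}$, which is covered by Theorem~\ref{main-N}), or the borderline spaces $B^{s,1/p}_{p,q}$. Proposition~\ref{rigid} suggests that $\tau$ is an isomorphic invariant of $\at$ whenever $p<1$ and $0<\tau<1/p$.
\end{remark}

\end{document}
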